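# The sharp rate in the limit theorem for the error of the Ninomiya–Victoir scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Gerbi, Jourdain and Clément proved that the normalized error $\sqrt N(X-X^{NV})$ of the Ninomiya–Victoir scheme converges stably in law to the solution $V$ of an affine SDE. Under the same hypotheses we determine the speed of this convergence. In every Wasserstein distance on path space it is exactly of order $\log N/\sqrt N$ whenever $V\not\equiv0$. At a fixed time it is $O(1/\sqrt N)$. No ellipticity or Hörmander condition is needed. The main tool is a conditional Komlós–Major–Tusnády coupling that can be integrated against random weights as rough as Brownian motion. It also gives the optimal pathwise rate for Davie's scheme, closing a gap left by Flint and Lyons.

## 1. Introduction

### 1.1 Setting

Let $W$ be a $d$-dimensional Brownian motion, $d\ge2$, and let $X$ solve
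$$dX_t=b(X_t)\,dt+\sum_{j=1}^d\sigma^j(X_t)\,dW^j_t,\qquad X_0=x\in\mathbb R^n,\quad t\le T.$$
Put $\sigma^0=b-\frac12\sum_j\partial\sigma^j\sigma^j$. We use exactly the hypotheses of the main theorem of [1].

**(H)** The fields $\sigma^0$ and $\partial\sigma^j\sigma^j$ are $C^2$ with polynomially growing second derivatives. The $\sigma^j$ are $C^2$. The functions $\sigma^0,\ \sigma^j,\ \partial\sigma^j,\ \partial\sigma^j\sigma^m$ are Lipschitz $(1\le j,m\le d)$.

Let $h=T/N$, $t_k=kh$ and $\Delta W_k=W_{t_k}-W_{t_{k-1}}$. Let $\eta_1,\eta_2,\dots$ be independent fair signs, independent of $W$. The Ninomiya–Victoir scheme [10] starts at $x$. If $\eta_k=1$, it sets
$$X^{NV}_{t_k}=e^{\frac h2\sigma^0}e^{\Delta W_k^d\sigma^d}\cdots e^{\Delta W_k^1\sigma^1}e^{\frac h2\sigma^0}X^{NV}_{t_{k-1}},$$
and if $\eta_k=-1$ it applies the flows in the reverse order.

We use the interpolation of [1, 2]. In it, $X^{NV}_t-X^{NV}_{t_{k-1}}$ is the sum of the displacements of these $d+2$ flows. Each flow starts where it starts in the full step, and runs for time $(t-t_{k-1})/2$ or $W^j_t-W^j_{t_{k-1}}$. The normalized error is $V^N=\sqrt N(X-X^{NV})$.

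Let $D=d(d-1)/2$ and index $\mathbb R^D$ by the pairs $(j,m)$ with $m<j$. Write
$$(y\wedge z)^{jm}=y^jz^m-y^mz^j,\qquad \beta(x)a=\sum_{m<j}[\sigma^j,\sigma^m](x)\,a^{jm},$$
where $[\sigma^j,\sigma^m]=\partial\sigma^m\sigma^j-\partial\sigma^j\sigma^m$. For a $D$-dimensional Brownian motion $B$ independent of $W$, let
$$dV_t=\sqrt{T/2}\;\beta(X_t)\,dB_t+\partial b(X_t)V_t\,dt+\sum_j\partial\sigma^j(X_t)V_t\,dW^j_t,\qquad V_0=0.\tag{1.1}$$
We write $\|\cdot\|_p$ for the $L^p$ norm and $\mathcal W_p$ for the $p$-Wasserstein distance between laws. Paths carry the supremum norm.

### 1.2 Previous results

The main theorem of [1] (Theorem 3.2) says that, under (H), $V^N\Rightarrow V$ stably in law. The same authors found the limit of $N(X-X^{NV})$ when the Brownian vector fields commute [3]. Ben Alaya, Kebaier and Ngo [4] proved a central limit theorem for antithetic multilevel estimators. For the Euler scheme, Podolskij, Veliyev and Yoshida [12] obtained Edgeworth expansions of marginals of the error. I know of no rate for the convergence $V^N\Rightarrow V$.

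The closest quantitative results concern schemes of the form
$$Y_k=Y_{k-1}+bh+\sum_j\sigma^j\Delta W^j_k+\frac12\sum_{j,m}\partial\sigma^j\sigma^m\,(\Delta W^j_k\Delta W_k^m-h\delta_{jm})+\beta\alpha_k,\tag{1.2}$$
with $Y_0=x$ and all coefficients evaluated at $Y_{k-1}$. Milstein's scheme takes for $\alpha_k$ the Lévy area
$$A_k=\tfrac12\int_{t_{k-1}}^{t_k}(W_t-W_{t_{k-1}})\wedge dW_t .$$
Davie's scheme [6] takes $\alpha_k=z_k\wedge\Delta W_k+\lambda_k$, with independent $z_k\sim\mathcal N(0,\frac h{12}\mathrm{Id})$ and $\lambda_k\sim\mathcal N(0,\frac{h^2}{12}\mathrm{Id})$.

Davie proved a fixed-time Wasserstein error $O(h)$, assuming that the fields and their first brackets span $\mathbb R^n$ in a quantitative sense. Without that condition, Flint and Lyons [7] proved the pathwise bound $O(h^{1-2/\gamma-\varepsilon})$ for $\mathrm{Lip}^\gamma$ fields. An example of Davie (see [6, 7]) shows that the pathwise error can be as large as $c\,h\log(1/h)$.

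### 1.3 New results

An *admissible coupling* is an extension of the probability space carrying a standard $(d+D)$-dimensional Brownian motion $(\widetilde W,B)$ with $\widetilde W_{t_k}=W_{t_k}$ for all $k$. We write $\widetilde V$ for the process (1.1) built from $(\widetilde W,B)$.

**Theorem 1.** Assume (H) and let $1\le p<\infty$. There is a constant $C$ such that the following hold for $N\ge2$.

**(i)** There is an admissible coupling, not depending on the coefficients of the SDE, such that
$$\Big\|\sup_{t\le T}|V^N_t-\widetilde V_t|\Big\|_p\le C\,\frac{\log N}{\sqrt N}.$$
Moreover $\mathcal W_p\big((W,V^N),(W,V)\big)\le C\log N/\sqrt N$.

**(ii)** If $V$ is not almost surely the zero process, there is $c>0$ such that, for all large $N$,
$$\mathcal W_1(V^N,V)\ge c\,\frac{\log N}{\sqrt N}.$$
This remains true if the paths are restricted to the grid.

**(iii)** For each $t\in[0,T]$ there is an admissible coupling with $\|V^N_t-\widetilde V_t\|_p\le C/\sqrt N$. For $p\ge2$, this order cannot in general be improved by an admissible coupling.

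Thus the rate in (i) is exact for *every* equation with a nontrivial limit. Part (i) implies the theorem of [1] (Remark 8). It also gives a rate for all Lipschitz functionals of the path, and the expansion
$$\big\|\sup_t|X_t-X_t^{NV}|\big\|_p=N^{-1/2}\big\|\sup_t|V_t|\big\|_p+O(N^{-1}\log N).$$

**Theorem 2.** Assume (H) and let $Y$ be Davie's scheme. For $1\le p<\infty$ and $N\ge2$,
$$\mathcal W_p\big((X_{t_k})_{k\le N},(Y_k)_{k\le N}\big)\le C\,\frac{\log N}N,\qquad \max_{k\le N}\mathcal W_p(X_{t_k},Y_k)\le\frac CN .$$

The first bound matches the lower bound of [6, 7]. The second removes Davie's non-degeneracy condition for one-time marginals. Its coupling depends on $k$; we do not claim that one coupling gives $O(1/N)$ at all times.

### 1.4 Method and conventions

To first order, the error is a sum of i.i.d. vectors with random matrix weights. These weights may be degenerate, and their total variation is of order $\sqrt N$. Summation by parts therefore cannot transfer the Komlós–Major–Tusnády theorem [9], or Zaitsev's vector version [14], to this setting. We construct the couplings directly in Sections 2–4. Those sections do not involve the SDE, and their notation is local.

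Several ideas come from earlier work. The dyadic construction is from [9], and Davie [6] applied it conditionally on the Brownian increments. Haar expansions of deterministic weights appear in [8]. The conditional Gaussianity of Lévy area was used by Wiktorsson [13]. Bounding a transport distance by a score function goes back to [11]; see also [5]. The lower bound uses the classical contrast between exponential and Gaussian tails, as does Davie's example.

The notation $\lesssim$ hides constants independent of $N$, and $|\cdot|$ is the Euclidean or operator norm. We use three standard facts, for $q\ge2$.

- **(F1)** $\|\max_{k\le N}|x_k|\|_q\le N^{1/q}\max_k\|x_k\|_q$.
- **(F2)** For martingale differences, $\|\max_k|\sum_{i\le k}x_i|\|_q\le C_q(\sum_i\|x_i\|_q^2)^{1/2}$.
- **(F3)** A vector $x$ that is linear in independent centred Gaussian variables and fair signs satisfies $\|x\|_q\le C\sqrt q\,\|x\|_2$.

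We enlarge the probability space by independent variables when needed.

## 2. A conditional normal approximation

**Lemma 3.** Let $Y=\Gamma+\sum_k\eta_ku_k\in\mathbb R^r$ be a finite sum. Here the $u_k$ are deterministic, $\Gamma\sim\mathcal N(0,\Sigma)$, and the $\eta_k$ are independent fair signs, independent of $\Gamma$. Suppose that $\operatorname{Cov}Y=\mathrm{Id}$ and $\Sigma\ge\kappa\,\mathrm{Id}$ with $\kappa>0$. Split the coordinates as $Y=(Y',Y'')$ and $u_k=(u_k',u_k'')$; the first group may be empty.

Then there is a standard normal vector $Z$, **independent of $Y'$**, such that for every matrix $\Pi$ and every $q\ge2$,
$$\|\Pi(Y''-Z)\|_q\le C(r,\kappa)\,q^{3/2}\max_k|\Pi u_k''|\;\max_k|u_k|.\tag{2.1}$$
One can take $Z$ to be a Borel function of $Y$, of the parameters, and of an independent uniform variable.

*Proof.* Let $\pi$ be the density of $Y$, and put $\rho(y)=y+\nabla\log\pi(y)$, split as $(\rho',\rho'')$. Let $w=\Sigma^{-1}\Gamma$. Differentiating the Gaussian mixture gives $\nabla\log\pi(Y)=-E[w\mid Y]$. Since $\Sigma+\sum_k u_ku_k^\top=\mathrm{Id}$, we have $w=\Gamma+\sum_ku_k(u_k\cdot w)$. Hence
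$$\rho(Y)=E\Big[\sum_ku_k(\eta_k-u_k\cdot w)\Bigm|Y\Big].$$
Put $s_k=u_k^\top\Sigma^{-1}u_k$ and $x_k=u_k\cdot w+\eta_ks_k$. Then $x_k=u_k^\top\Sigma^{-1}(Y-\sum_{i\ne k}\eta_iu_i)$, and Bayes' formula gives $E[\eta_k\mid Y,(\eta_i)_{i\ne k}]=\tanh x_k$. Therefore
$$\rho(Y)=E\Big[\sum_k\eta_ks_ku_k+\sum_k(\tanh x_k-x_k)u_k\Bigm|Y\Big].$$
We have
$$s_k\le|u_k|^2/\kappa,\qquad \sum_k|u_k|^2\le r,\qquad |x_k|\le|u_k|(|w|+1/\kappa),\qquad|\tanh x-x|\le|x|^3/3.$$
By Jensen's inequality and (F3), $\|\Pi\rho''(Y)\|_q$ is bounded by the right side of (2.1).

Now freeze $Y'$ and run the Langevin diffusion
$$dU_t=\big(-U_t+\rho''(Y',U_t)\big)dt+\sqrt2\,dB_t,\qquad U_0=Y'',$$
with $B$ independent of $Y$. Its drift is $\nabla_{y''}\log\pi(Y',\cdot)$. This is Lipschitz, because $\pi$ is a finite mixture of Gaussians with a common covariance. The conditional law of $Y''$ given $Y'$ is invariant, so $(Y',U_t)$ is stationary.

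Extend the stationary process to $t\in\mathbb R$. The equation then defines a two-sided Brownian motion $B$ independent of $Y'$. Thus $Z=\sqrt2\int_{-\infty}^0e^t\,dB_t$ is standard normal and independent of $Y'$, and
$$Y''-Z=\int_{-\infty}^0e^t\rho''(Y',U_t)\,dt .$$
Minkowski's inequality and stationarity give (2.1).

The law of $(Y,Z)$ is the limit of its finite-horizon versions, so it is Borel in the parameters. Sampling $Z$ from its conditional law given $Y$ proves the last assertion. ∎

## 3. Strong approximation with rough weights

Let $(\omega_k,\Gamma_k,\eta_k)$ be i.i.d., with $\omega_k$ in a Polish space. Given $\omega_k$, suppose that $\Gamma_k\sim\mathcal N(0,\Sigma_k)$ in $\mathbb R^D$ and that $\eta_k$ is an independent fair sign. Here $\Sigma_k=\Sigma(\omega_k)$. Let $v_k=v(\omega_k)\in\mathbb R^D$ and
$$\zeta_k=\Gamma_k+\eta_kv_k,\qquad\mathcal G=\sigma(\omega_1,\omega_2,\dots).$$
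Assume that, for some $\kappa,c_0>0$,
$$E(\Sigma_1+v_1v_1^\top)=\mathrm{Id},\qquad E\Sigma_1\ge2\kappa\,\mathrm{Id},\qquad Ee^{c_0(|\Sigma_1|+|v_1|)}<\infty.\tag{A}$$
Then $|\Gamma_1|$ also has an exponential moment. Write $\|\cdot\|_{q|\mathcal G}$ for conditional $L^q$ norms. For random $n\times D$ matrices $f_1,\dots,f_N$, put
$$f^*=\max_i|f_i|,\qquad [f]_q=\|f^*\|_q+\max_{i\ne j}\frac{\|f_i-f_j\|_q}{(|i-j|/N)^{1/2}}.$$

**Theorem 4.** Assume (A), and let $p\ge2$ and $N\ge2$. One can construct i.i.d. standard normal vectors $g_1,\dots,g_N$, independent of $\mathcal G$, such that for every $\mathcal G$-measurable $f$,
$$\Big\|\max_{k\le N}\Big|\sum_{i\le k}f_i(\zeta_i-g_i)\Big|\Big\|_p\le C\,[f]_{2p}\log N .$$
The constant does not depend on $N$ or $f$.

*Proof.* By repeating $f_N$, we may assume that $N$ is a power of two. Let $\mu$ be a power of two with $K_0\log N\le\mu<2K_0\log N$, where $K_0\ge2p$ is fixed in Step 1. Then $\mu\ge p$ and $N^{1/\mu}\le e$. Bounded $N$ is trivial, so assume $N=2^L\mu$ with $L\ge1$.

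For $0\le l\le L$, let $\mathcal D_l$ be the partition of $\{1,\dots,N\}$ into consecutive blocks of length $N_l=2^l\mu$. Let $I_l(k)\in\mathcal D_l$ be the block containing $k$. Write $I',I''$ for the two halves of a block $I$, and $I_*=\{1,\dots,N\}$.

Since $v_kv_k^\top$ need not have exponential moments, we truncate at a height $\tau_l=2^{l/8}$ that grows with the level. For $I\in\mathcal D_l$ put
$$S_I=\sum_{k\in I}\big(\Gamma_k+\eta_kv_k1_{|v_k|\le\tau_l}\big),\qquad\Lambda_I=\operatorname{Cov}(S_I\mid\mathcal G),\qquad\delta_I=\frac{|\Lambda_I-N_l\,\mathrm{Id}|}{\sqrt{N_l}}.$$
For $l\ge1$ put $\bar\delta_I=\delta_{I'}+\delta_{I''}$.

**Step 1: a good event.** Let $\mathcal A\in\mathcal G$ be the event on which
$$\sum_{k\in I}\Sigma_k\ge\kappa|I|\,\mathrm{Id}\ \text{ for all blocks }I,\qquad \sum_{l=0}^L\delta_{I_l(k)}^2+\sum_{l=1}^L\bar\delta^{\,2}_{I_l(k)}\le K\mu\ \text{ for all }k.\tag{3.1}$$
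We claim that, for a suitable $K$,
$$P(\mathcal A^c)\le CN^4e^{-c\mu},\tag{3.2}$$
with $K,C,c$ independent of $\mu$ and $N$.

The first condition in (3.1) needs checking only at level $0$. By Cramér's bound it fails with probability at most $CNe^{-c\mu}$.

For the second condition, note that $E[|v_1|^21_{|v_1|>\tau_l}]\lesssim\tau_l^{-8}=2^{-l}$. Hence
$$N_l^{-1/2}\,|E\Lambda_I-N_l\,\mathrm{Id}|\lesssim\sqrt\mu\,2^{-l/2}.\tag{3.3}$$
The squares of these biases sum to $O(\mu)$.

To control the fluctuations, fix one block $J_l\in\mathcal D_l$ at each level, and fix one matrix entry. Let $x_l$ be that entry of $N_l^{-1/2}(\Lambda_{J_l}-E\Lambda_{J_l})$. For a unit vector $a\in\mathbb R^{L+1}$, write $a\cdot x=\sum_ky_k$, where $y_k$ is the centred contribution of $\omega_k$. Put
$$H_k=1+|\Sigma_k|+|v_k|,\qquad b_k=\sum_l|a_l|N_l^{-1/2}1_{J_l}(k).$$
The centred entries of $\Sigma_k+v_kv_k^\top1_{|v_k|\le\tau_l}$ are bounded by $\min(\tau_lH_k,H_k^2)$. Thus
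$$|y_k|\le C\mu^{-1/2}H_k,\qquad|y_k|\le b_kH_k^2,\qquad\sum_kb_k^2\le\sum_{l,l'}|a_l||a_{l'}|2^{-|l-l'|/2}\le C.$$
For $\lambda=c\sqrt\mu$ with $c$ small, it follows that
$$Ee^{\lambda y_k}\le1+\lambda^2E[y_k^2e^{\lambda|y_k|}]\le\exp(C\mu b_k^2).$$
By independence, $P(a\cdot x>K_1\sqrt\mu)\le e^{-\mu}$ for a large constant $K_1$. A $\frac12$-net of the unit sphere with at most $5^{L+1}\le5N^3$ points gives
$$P(|x|>2K_1\sqrt\mu)\le5N^3e^{-\mu}.$$
Apply this to every entry, to every chain $(I_l(k))_l$, and to the corresponding sequence of sibling blocks (with $I_*$ at the top level). This proves (3.2).

Fix $K_0$ so that $P(\mathcal A^c)\lesssim N^{-4p}$. We also record that (3.3) and (F2) give
$$\|\delta_I\|_{2p}\lesssim1+\sqrt\mu\,2^{-l/2}\qquad(I\in\mathcal D_l).\tag{3.4}$$

**Step 2: the coupling.** On $\mathcal A^c$, sample $g$ independently of everything else. On $\mathcal A$, work conditionally on $\mathcal G$. By (3.1),
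$$\kappa N_l\,\mathrm{Id}\le\sum_{k\in I}\Sigma_k\le\Lambda_I\le(1+\sqrt K)N_l\,\mathrm{Id}.\tag{3.5}$$
For $I\in\mathcal D_l$ with $l\ge1$, put $\Lambda^\pm=\Lambda_{I'}\pm\Lambda_{I''}$ and
$$P_I=S_{I'}+S_{I''},\qquad R_I=S_{I'}-S_{I''}-\Lambda^-(\Lambda^+)^{-1}P_I .$$
These vectors are uncorrelated. Their covariances are $\Lambda^+$ and $Q=\Lambda^+-\Lambda^-(\Lambda^+)^{-1}\Lambda^-$. Both are positive definite, since $(S_{I'},S_{I''})\mapsto(P_I,R_I)$ is invertible.

The vector $((\Lambda^+)^{-1/2}P_I,\,Q^{-1/2}R_I)$ is a linear image of $(\Lambda_{I'}^{-1/2}S_{I'},\,\Lambda_{I''}^{-1/2}S_{I''})$. Both have identity covariance, so the linear map is orthogonal. By (3.5), Lemma 3 applies, with $\max_k|u_k|\lesssim\tau_l/\sqrt{N_l}$. It gives a standard normal $Z_I$, independent of $P_I$, that is a function of $S_{I'},S_{I''}$ and a fresh uniform variable.

Define $e_I=S_{I'}-S_{I''}-\sqrt{N_l}\,Z_I$. Then $e_I=e^1_I+e^2_I+e^3_I$, where
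$$e_I^1=R_I-Q^{1/2}Z_I,\qquad e^2_I=(Q^{1/2}-\sqrt{N_l}\,\mathrm{Id})Z_I,\qquad e_I^3=\Lambda^-(\Lambda^+)^{-1}P_I .$$
Lemma 3 gives, with a constant independent of $q$,
$$\|e^1_I\|_{q|\mathcal G}\lesssim q^{3/2}\tau_l^2N_l^{-1/2}=q^{3/2}\mu^{-1/2}2^{-l/4}.\tag{3.6}$$
Also $|\Lambda^+-N_l\mathrm{Id}|+|\Lambda^-|\lesssim\sqrt{N_l}\,\bar\delta_I$. Hence
$$|\Lambda^-(\Lambda^+)^{-1}|\lesssim\frac{\bar\delta_I}{\sqrt{N_l}}\lesssim1,\qquad|Q^{1/2}-\sqrt{N_l}\,\mathrm{Id}|\le\frac{|Q-N_l\mathrm{Id}|}{\sqrt{N_l}}\lesssim\bar\delta_I.\tag{3.7}$$
In particular $\|e_I\|_{p|\mathcal G}\lesssim1+\bar\delta_I$. At each fixed level the $e_I$ are conditionally independent and centred.

Finally apply Lemma 3 to $\Lambda_{I_*}^{-1/2}S_{I_*}$, with $Y'$ empty. This gives a standard normal $Z_*$ such that $e_*=S_{I_*}-\sqrt NZ_*$ satisfies
$$\|e_*\|_{p|\mathcal G}\lesssim1+\delta_{I_*}\lesssim\sqrt\mu.\tag{3.8}$$

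The variables $Z_*$ and $(Z_I)_I$ are conditionally independent. To see this, we show by induction on the level that $S_I$ and the $Z_J$, $J\subseteq I$, are mutually independent. This is trivial at level $0$. If it holds for $I'$ and $I''$, then the $Z_J$ with $J\subsetneq I$ are mutually independent and independent of $(S_{I'},S_{I''})$, hence of $(P_I,Z_I)$. The vectors $P_I$ and $Z_I$ are independent. Finally, $S_I-P_I$ involves only signs that have not yet been used. This completes the induction, and $Z_*$ depends only on $S_{I_*}$ and a fresh variable.

Write $G_I=\sum_{k\in I}g_k$. The Haar functionals $N^{-1/2}G_{I_*}$ and $N_l^{-1/2}(G_{I'}-G_{I''})$ are orthonormal. Define $g$ by setting them equal to $Z_*$ and $Z_I$, and by using fresh standard normal variables in the orthogonal complement. Given $\mathcal G$, the vector $g$ is standard normal, both on $\mathcal A$ and on $\mathcal A^c$. It is therefore independent of $\mathcal G$.

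**Step 3: expansion of the error.** Decompose $\zeta_k-g_k=\sum_{l=0}^{L+1}x_k^l$, where
$$x_k^0=\Gamma_k+\eta_kv_k1_{|v_k|\le\tau_0}-g_k,\qquad x^l_k=\eta_kv_k1_{\tau_{l-1}<|v_k|\le\tau_l}\ \ (1\le l\le L),\qquad x_k^{L+1}=\eta_kv_k1_{|v_k|>\tau_L}.$$
For weights $\varphi_i$, let $\bar\varphi_I$ be their mean over $I$, and put $c_I(\varphi)=\frac12(\bar\varphi_{I'}-\bar\varphi_{I''})$. With $E_I=S_I-G_I$, we have on $\mathcal A$
$$\bar\varphi_{I'}E_{I'}+\bar\varphi_{I''}E_{I''}=\bar\varphi_I\Big(E_I-\sum_{i\in I}x_i^l\Big)+c_I(\varphi)e_I\qquad(I\in\mathcal D_l,\ l\ge1).$$
At level $0$, $E_I=\sum_{i\in I}x^0_i$. Summing over the tree gives
$$\sum_i\varphi_i(\zeta_i-g_i)=\bar\varphi_{I_*}e_*+\sum_{l=1}^L\sum_{I\in\mathcal D_l}c_I(\varphi)e_I+\sum_{l=0}^L\sum_{I\in\mathcal D_l}\sum_{i\in I}(\varphi_i-\bar\varphi_I)x_i^l+\sum_i\varphi_ix_i^{L+1}.\tag{3.9}$$

Take $\varphi_i=f_i1_{i\le k}$ and normalize $[f]_{2p}=1$. Blocks to the right of $I_l(k)$ contribute nothing. On blocks to its left, $\varphi=f$; call these *interior*. Call $I_l(k)$ the *boundary* block. We bound the maximum over $k$ of each contribution in $L^p(\mathcal A)$. By (3.8), the first term of (3.9) contributes $O(\sqrt\mu)$.

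**Step 4: interior blocks.** For $I\in\mathcal D_l$ and $i\in I$, both $\|c_I(f)\|_{2p}$ and $\|f_i-\bar f_I\|_{2p}$ are at most $(N_l/N)^{1/2}$. At a fixed level, the sums over interior blocks are partial sums of martingale differences, in a filtration starting from $\mathcal G$. By (F2) and (3.4), the terms $c_I(f)e_I$ at level $l$ contribute at most
$$C\Big(\sum_{I\in\mathcal D_l}\|c_I(f)\|_{2p}^2\,\|1+\bar\delta_I\|_{2p}^2\Big)^{1/2}\lesssim1+\sqrt\mu\,2^{-l/2}.$$
Since $\|x_i^l\|_{2p}\lesssim2^{-l}$, the terms $(f_i-\bar f_I)x_i^l$ at level $l$ contribute at most $C\sqrt{N_l}\,2^{-l}=C\sqrt\mu\,2^{-l/2}$. For $l=0$, apply (F2) separately to the $g_i$ and to the remaining part of $x_i^0$. The sum over all levels is $O(L+\sqrt\mu)$.

**Step 5: boundary blocks.** Fix $k$, and write $I_l=I_l(k)$ and $c_l=c_{I_l}(\varphi)$. Then $|c_l|\le f^*$. By (3.6) with $q=\mu$,
$$\Big\|\sum_lc_le^1_{I_l}\Big\|_{\mu|\mathcal G}\lesssim f^*\mu .$$
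The sum $\sum_lc_le^2_{I_l}$ is conditionally Gaussian. By (3.7) and (3.1), its conditional second moment is at most $C(f^*)^2\sum_l\bar\delta_{I_l}^{\,2}\lesssim(f^*)^2\mu$.

The sum $\sum_lc_le^3_{I_l}$ is linear in the $\Gamma_i$ and $\eta_i$. For $l\le l'$, every summand of $P_{I_l}$ occurs in $P_{I_{l'}}$. So their conditional cross-covariance is $\operatorname{Cov}(P_{I_l}\mid\mathcal G)$, which has norm $O(N_l)$. By (3.7), the conditional second moment of this sum is at most
$$C(f^*)^2\sum_{l,l'}\bar\delta_{I_l}\bar\delta_{I_{l'}}2^{-|l-l'|/2}\lesssim(f^*)^2\mu .$$
Now (F3) gives $\|\sum_lc_le_{I_l}\|_{\mu|\mathcal G}\lesssim f^*\mu$. By (F1), the maximum over $k$ costs a factor $N^{1/\mu}\le e$. Since $p\le\mu$, these terms contribute $O(\mu)$.

It remains to treat the boundary terms containing $x_i^l$, and the last sum in (3.9). Put $l(i)=\min\{l:i\in I_l\}$ and $\tau_{-1}=0$. Together these terms are at most $2f^*\Xi_k$, where
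$$\Xi_k=\sum_{i\in I_0}|\Gamma_i|+\sum_{i\in I_0}|g_i|+\sum_{i=1}^N|v_i|1_{|v_i|>\tau_{l(i)-1}} .$$
Each of the three sums has independent terms. At $\lambda=c_0/2$, the Laplace transform of the third is at most
$$\exp\Big(\sum_lN_l\,E\big[e^{\lambda|v_1|}1_{|v_1|>\tau_{l-1}}\big]\Big)\le\exp\Big(C\mu\sum_l2^le^{-\lambda\tau_{l-1}}\Big)\le e^{C\mu}.$$
The first two sums have $\mu$ terms each. By Hölder's inequality, $Ee^{c\,\Xi_k}\le e^{C\mu}$ for some $c>0$. Thus $P(\max_k\Xi_k>y)\le Ne^{C\mu-cy}$, and $\|\max_k\Xi_k\|_{2p}\lesssim\mu$.

**Step 6: conclusion.** On $\mathcal A$ the total is $O(L+\mu)=O(\log N)$. On $\mathcal A^c$, Hölder's inequality bounds the $L^p$ norm by
$$\|f^*\|_{2p}\,\Big\|\sum_i(|\zeta_i|+|g_i|)\Big\|_{4p}\,P(\mathcal A^c)^{1/(4p)}\lesssim1.\qquad∎$$

## 4. A single weighted sum

**Theorem 5.** Assume (A). Suppose that $f_i$ is a function of $\omega_1,\dots,\omega_{i-1}$, and that $[f]_q\le K_q<\infty$ for every $q$. For $p\ge2$, one can construct i.i.d. standard normal vectors $g_i$, independent of $\mathcal G$, such that
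$$\Big\|\sum_{i\le N}f_i(\zeta_i-g_i)\Big\|_p\le C .$$
The constant is independent of $N$, and depends on $f$ only through $n$ and $(K_q)$.

*Proof.* Put
$$H=\frac1N\Big(\mathrm{Id}+\sum_if_if_i^\top\Big),\qquad s(u)=(u^\top Hu)^{1/2}\ge N^{-1/2}\quad(|u|=1).$$
Let $M$ and $M'$ be the matrices $N^{-1/2}\sum_if_i\chi_if_i^\top$ obtained with $\chi_i=\Sigma_i+v_iv_i^\top-\mathrm{Id}$ and with $\chi_i=\Sigma_i-E\Sigma_i$, respectively. Call a random variable *tame* if each of its moments is bounded uniformly in $N$. By (F2), $|M|$ and $|M'|$ are tame.

**Step 1: the fluctuations are small in nearly degenerate directions.** We show that there is a tame $\mathcal G$-measurable $\Theta\ge1+f^*$ such that, for all unit vectors $u,w$,
$$\max_i|f_i^\top u|\le\Theta\,s(u)^{1/3},\qquad|u^\top Mw|+|u^\top M'w|\le\Theta\max(s(u),s(w))^{9/8}.\tag{4.1}$$

Kolmogorov's criterion gives a tame $\Theta_0\ge1+f^*$ with $|f_i-f_j|\le\Theta_0(|i-j|/N)^{1/4}$. Let $a=\max_i|f_i^\top u|$. Then $|f_j^\top u|\ge a/2$ for at least $N(a/(2\Theta_0))^4$ indices $j$. So $s(u)^2\ge a^6/(64\Theta_0^4)$, which gives $a\le2\Theta_0s(u)^{1/3}$.

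We prove the second bound for $M$; the proof for $M'$ is identical. For $r\in\{1,\frac12,\frac14,\dots\}$, fix an $r^2$-net of the unit sphere with $O(r^{-2n})$ points. For $u,w$ in this net, put
$$M^{r,u,w}=N^{-1/2}\sum_iu^\top f_i\chi_if_i^\top w\;\,1\Big\{\frac1N\sum_{j\le i}|f_j^\top u|^2|f_j^\top w|^2\le r^{5/2}\Big\}.$$
The weights and indicators are predictable, and $\chi_i$ is centred and independent of the past. The Burkholder–Rosenthal inequality gives $\|M^{r,u,w}\|_q\le C_qr^{5/4}$. Hence
$$\Theta_1=\sup_{r,u,w}r^{-9/8}|M^{r,u,w}|$$
is tame, because $E\Theta_1^q\lesssim\sum_rr^{q/8-4n}$, which is finite for large $q$.

Given arbitrary unit vectors $u,w$, choose $r\in2^{\mathbb Z}$ with $r/2<\max(s(u),s(w))\le r$. If $r>(2\Theta_0)^{-30}$, then
$$|u^\top Mw|\le|M|\le|M|(2\Theta_0)^{34}r^{9/8}.$$
Otherwise, let $u',w'$ be nearest points of the net. Then $s(u'),s(w')\le r+\Theta_0r^2\le2\Theta_0r$, so
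$$\frac1N\sum_j|f_j^\top u'|^2|f_j^\top w'|^2\le(2\Theta_0)^2s(u')^{2/3}s(w')^2\le(2\Theta_0)^5r^{8/3}\le r^{5/2}.$$
Thus all the indicators in $M^{r,u',w'}$ equal one, and $|u^\top Mw|\le\Theta_1r^{9/8}+2r^2|M|$. This proves (4.1).

**Step 2: normal approximation.** Let $\gamma$ be an independent standard normal vector in $\mathbb R^n$, and put $Y=N^{-1/2}(\gamma+\sum_if_i\zeta_i)$. Given $\mathcal G$, its covariance is $H'=H+M/\sqrt N$. Since $2\kappa\le1$, the covariance of its Gaussian part is at least $2\kappa H+M'/\sqrt N$. By (4.1) and $s(u)\ge N^{-1/2}$,
$$N^{-1/2}\big(|u^\top Mu|+|u^\top M'u|\big)\le\Theta N^{-1/16}s(u)^2 .$$
So on $\mathcal A=\{\Theta\le\kappa N^{1/16}\}$, the Gaussian part has covariance at least $\kappa H$, and $\kappa H\le H'\le2H$.

On $\mathcal A$, apply Lemma 3 conditionally to $H'^{-1/2}Y$, with $Y'$ empty and $\Pi=H'^{1/2}$. Here $u_i=N^{-1/2}H'^{-1/2}f_iv_i$, so
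$$|\Pi u_i|\le\Theta|v_i|N^{-1/2},\qquad|u_i|\lesssim\frac{|v_i|}{\sqrt N}\sup_{|u|=1}\frac{|f_i^\top u|}{s(u)}\le\Theta|v_i|N^{-1/6}.$$
Thus $Y$ is coupled with an $\mathcal N(0,H')$ vector, with conditional $L^p$ error at most
$$C\,\Theta^2N^{-2/3}\max_i|v_i|^2.\tag{4.2}$$

**Step 3: changing the covariance.** Diagonalize $H$, with eigenvalues $s_a^2$. In this basis define the symmetric matrix
$$J_{ab}=\frac{M_{ab}}{\sqrt N\,(s_a^2+s_b^2)},$$
so that $JH+HJ=M/\sqrt N$. If $U\sim\mathcal N(0,H)$, then $U+JU$ has covariance $H'+JHJ$. It therefore has the law of an $\mathcal N(0,H')$ vector plus an independent copy of $JU$. Hence $\mathcal N(0,H')$ and $\mathcal N(0,H)$ can be coupled with $L^p$ error at most
$$2\|JU\|_{p|\mathcal G}\lesssim\max_{a,b}|J_{ab}|s_b\le\Theta N^{-1/2}\max_as_a^{1/8}\le\Theta^2N^{-1/2},\tag{4.3}$$
where we used (4.1).

Glue these two couplings. By conditional sampling, realize the resulting $\mathcal N(0,H)$ vector as $N^{-1/2}(\gamma'+\sum_if_ig_i)$, with $(\gamma',g)$ standard normal given $\mathcal G$. By (4.2), (4.3) and (F1), the sum $\sum_if_i(\zeta_i-g_i)$ is bounded in $L^p(\mathcal A)$.

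On $\mathcal A^c$, sample $g$ independently. Since $\Theta$ is tame, $P(\mathcal A^c)\lesssim N^{-4p}$, and we finish as in Step 6 of the previous proof. ∎

## 5. Linearization of the error

We return to the SDE. For random variables, $O(a)$ now means that the $L^q$ norm is at most $C_qa$ for every $q<\infty$, uniformly in $N$ and in the indices. By (F1), a maximum of $N$ variables that are $O(a)$ is $O(ah^{-1/2})$.

Let $\Phi$ be the Jacobian flow and $\Psi=\Phi^{-1}$. With coefficients evaluated at $X_t$, and $\Phi_0=\Psi_0=\mathrm{Id}$,
$$d\Phi=\partial b\,\Phi\,dt+\sum_j\partial\sigma^j\Phi\,dW^j,\qquad d\Psi=\Psi\Big(\sum_j(\partial\sigma^j)^2-\partial b\Big)dt-\sum_j\Psi\,\partial\sigma^jdW^j .$$
These are linear equations with bounded coefficients. The coefficients are locally Lipschitz in $X$, with polynomially growing Lipschitz constants. By the usual Burkholder–Gronwall argument, the Euler scheme $(\bar X_k,\bar\Phi_k,\bar\Psi_k)$ for $(X,\Phi,\Psi)$ has maximal error $O(h^{1/2})$ on the grid.

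Put
$$F_t=\Psi_t\beta(X_t),\qquad f_k=\bar\Psi_{k-1}\beta(\bar X_{k-1}).$$
Since $\beta$ is Lipschitz, $F_t-F_s=O(|t-s|^{1/2})$ and $\max_k|f_k-F_{t_{k-1}}|=O(h^{1/2})$. Therefore
$$f_k\text{ is a function of }\Delta W_1,\dots,\Delta W_{k-1},\qquad\sup_N[f]_q<\infty\ \text{ for all }q.\tag{5.1}$$

**Lemma 6.** In (1.2), let $\alpha_k$ be a function of $\Delta W_k$ and of the $k$-th term of an i.i.d. sequence independent of $W$. Suppose that $\alpha_k=O(h)$ and $E[\alpha_k\mid\Delta W_k]=0$. Then $e_k=X_{t_k}-Y_k$ satisfies
$$\max_k\Big|e_k-\bar\Phi_k\sum_{i\le k}f_i(A_i-\alpha_i)\Big|=O(h).$$

*Proof.* Let $E_{k-1}$ denote conditioning on the first $k-1$ steps. Call an adapted sequence $r_k$ *negligible* if $r_k=O(h^{3/2})$ and $E_{k-1}r_k=O(h^2)$. By (F2), the maximal partial sum of such a sequence is $O(h)$.

Write $s=t_{k-1}$ and $w_t=W_t-W_s$. For $t\in[s,t_k]$,
$$X_t=X_s+b(X_s)(t-s)+\sum_j\sigma^j(X_s)w_t^j+\sum_{j,m}\partial\sigma^j\sigma^m(X_s)\int_s^tw^m\,dw^j+R_{k,t}.\tag{5.2}$$
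Apply Itô's formula to $b$ and $\sigma^j$, and use that $\partial\sigma^j\sigma^m$ is Lipschitz. This shows that $\sup_t|R_{k,t}|=O(h^{3/2})$ and that $R_{k,t_k}$ is negligible.

Thus $X_{t_k}$ satisfies (1.2) with $A_k$ in place of $\alpha_k$, up to a negligible term. All coefficients in (1.2) are Lipschitz, so (F2) and Gronwall's lemma give $\max_k|e_k|=O(h^{1/2})$.

Put $\theta_k=A_k-\alpha_k$ and $G_t=\mathrm{Id}+\partial b(X_s)(t-s)+\sum_j\partial\sigma^j(X_s)w_t^j$. Subtracting the two recursions gives
$$e_k=G_{t_k}e_{k-1}+\beta(X_s)\theta_k+r_k,\qquad r_k\text{ negligible}.\tag{5.3}$$
Indeed, the Taylor remainder of the drift term is $O(h^2)$. The Taylor remainders of the diffusion terms, and the differences of the second-order terms, are conditionally centred and $O(h^{3/2})$.

Multiplying by $\Psi_{t_k}$, we obtain
$$\Psi_{t_k}e_k-\Psi_se_{k-1}-f_k\theta_k=(\Psi_{t_k}G_{t_k}-\Psi_s)e_{k-1}+(\Psi_{t_k}-\Psi_s)\beta(X_s)\theta_k+(F_s-f_k)\theta_k+\Psi_{t_k}r_k.$$
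We check that the four terms on the right are negligible.

*First term.* Itô's formula gives
$$\begin{aligned}d(\Psi_tG_t)={}&\Psi_t\Big[\partial b(X_s)-\partial b(X_t)G_t+\sum_j\partial\sigma^j(X_t)\big(\partial\sigma^j(X_t)G_t-\partial\sigma^j(X_s)\big)\Big]dt\\&+\sum_j\Psi_t\big[\partial\sigma^j(X_s)-\partial\sigma^j(X_t)G_t\big]dW_t^j .\end{aligned}$$
Each square bracket is $O(h^{1/2})$. So $\Psi_{t_k}G_{t_k}-\Psi_s$ is a conditionally centred $O(h)$ term plus $O(h^{3/2})$. It is multiplied by $e_{k-1}=O(h^{1/2})$.

*Second term.* It equals $-\sum_j\Psi_s\partial\sigma^j(X_s)\beta(X_s)\theta_k\Delta W_k^j+O(h^2)$. Moreover $E[\theta_k\Delta W^j_k]=0$, by the assumption on $\alpha_k$ and because $A_k$ is invariant under $W\mapsto-W$.

*Third and fourth terms.* The third is conditionally centred and $O(h^{3/2})$. The fourth is $\Psi_sr_k+O(h^2)$.

Summing over the steps gives $\max_k|\Psi_{t_k}e_k-\sum_{i\le k}f_i\theta_i|=O(h)$. Multiply by $\Phi_{t_k}$. Since $\max_k|\sum_{i\le k}f_i\theta_i|=O(h^{1/2})$, replacing $\Phi_{t_k}$ by $\bar\Phi_k$ costs $O(h)$. ∎

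The next lemma puts Lévy areas into the setting of Section 3.

**Lemma 7.** Let $w$ be a $d$-dimensional Brownian motion on $[0,1]$, and let $a=\frac12\int_0^1w\wedge dw$. Put $\omega(s)=w_{1/2+s}-w_{1/2-s}$ for $0\le s\le\frac12$, so that $w_1=\omega(\frac12)$. Given $\omega$, the vector $\sqrt2\,a$ is centred Gaussian, and its covariance $\Sigma$ satisfies
$$u^\top\Sigma u=\int_0^{1/2}|U\omega(s)|^2ds.\tag{5.4}$$
Here $U$ is the antisymmetric matrix with $U_{jm}=u^{jm}$ for $m<j$. In particular $E\Sigma=\frac12\mathrm{Id}$, and $|\Sigma|$ has an exponential moment.

*Proof.* The processes $P_s=w_{1/2+s}-w_{1/2}$ and $Q_s=w_{1/2}-w_{1/2-s}$ are independent Brownian motions. So $\omega=P+Q$ and $\omega'=P-Q$ are independent Brownian motions with variance parameter $2$. Splitting the area at time $\frac12$ and integrating by parts,
$$a=\tfrac12\int_0^{1/2}(P\wedge dP-Q\wedge dQ)+\tfrac12Q_{1/2}\wedge P_{1/2}=\tfrac12\int_0^{1/2}\omega\wedge d\omega'.$$
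These identities hold for dyadic polygonal approximations and pass to the limit. Given $\omega$, the last expression is a Wiener integral, which yields (5.4). Finally, $E|U\omega(s)|^2=4s|u|^2$ and $|\Sigma|\lesssim\sup_s|\omega(s)|^2$. ∎

## 6. Proofs of the main theorems

In the upper bounds we may assume $p\ge2$.

### 6.1 Reduction to weighted sums

Let $Y$ be the scheme (1.2) with $\alpha_k^{jm}=-\frac12\eta_k\Delta W^j_k\Delta W_k^m$. For $t\in[s,t_k]$, with $s=t_{k-1}$ and $w_t=W_t-W_s$, put
$$X_t^D=Y_{k-1}+b\,(t-s)+\sum_j\sigma^jw_t^j+\frac12\sum_j\partial\sigma^j\sigma^j\big((w_t^j)^2-(t-s)\big)+\sum_{\eta_km<\eta_kj}\partial\sigma^j\sigma^m\,\Delta W_k^m\,w_t^j,$$
with coefficients evaluated at $Y_{k-1}$. Then $X^D_{t_k}=Y_k$. The only result we import from [1] is its Proposition 5.2: under (H),
$$\sup_{t\le T}|X^{NV}_t-X^D_t|=O(h).\tag{6.1}$$

Apply Lemma 7 to the rescaled Brownian path on the $k$-th step, obtaining $\omega_k$ and $\Sigma_k$. Put
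$$\xi_k=\Delta W_k/\sqrt h,\qquad\Gamma_k=\sqrt2A_k/h,\qquad v_k^{jm}=\xi^j_k\xi_k^m/\sqrt2,\qquad\zeta_k=\Gamma_k+\eta_kv_k .$$
The increments $\xi_k$ are $\mathcal G$-measurable, and $Ev_kv_k^\top=\frac12\mathrm{Id}$. So (A) holds with $\kappa=\frac14$. Since $A_k-\alpha_k=h\zeta_k/\sqrt2$, Lemma 6 and (6.1) give
$$\max_k\Big|V^N_{t_k}-\frac T{\sqrt{2N}}\,\bar\Phi_k\sum_{i\le k}f_i\zeta_i\Big|=O(h^{1/2}).\tag{6.2}$$

Variation of constants gives
$$V_t=\sqrt{T/2}\;\Phi_t\int_0^tF_s\,dB_s.\tag{6.3}$$
At grid times, replace $F_s$ by $f_i$ on the $i$-th step, and $\Phi_{t_k}$ by $\bar\Phi_k$. The maximal error is $O(h^{1/2})$. The variables $f_i$ and $\bar\Phi_k$ depend only on the grid increments, so they are the same for $W$ and $\widetilde W$. Hence, in any admissible coupling, with $g_i=(B_{t_i}-B_{t_{i-1}})/\sqrt h$,
$$\max_k\Big|\widetilde V_{t_k}-\frac T{\sqrt{2N}}\,\bar\Phi_k\sum_{i\le k}f_ig_i\Big|=O(h^{1/2}).\tag{6.4}$$

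We also need the oscillations within a step. The variables
$$\Omega_k=1+h^{-1}\sup_{t\in[s,t_k]}\Big(|w_t|^2+\sum_{j,m}\Big|\int_s^tw^m\,dw^j\Big|\Big)$$
have a fixed law with an exponential moment. Thus $\max_k\Omega_k=O(\log N)$. By (5.2),
$$|X_t-X_t^D-e_{k-1}|\lesssim|e_{k-1}|\sqrt{h\Omega_k}+(1+|X_s|+|Y_{k-1}|)\,h\Omega_k+|R_{k,t}|.$$
With (6.1), this gives
$$V_t^N-V^N_{t_{k-1}}=O(h^{1/2}),\qquad\max_k\sup_{t\in[t_{k-1},t_k]}|V^N_t-V^N_{t_{k-1}}|=O(h^{1/2}\log N).\tag{6.5}$$

Similarly, $V_t-V_s$ equals $\sqrt{T/2}\,\beta(X_s)(B_t-B_s)+\sum_j\partial\sigma^j(X_s)V_sw_t^j$, plus a remainder whose supremum over the step is $O(h)$. Therefore
$$V_t-V_{t_{k-1}}=O(h^{1/2}),\qquad\max_k\sup_{t\in[t_{k-1},t_k]}|V_t-V_{t_{k-1}}|=O\big(\sqrt{h\log N}\big).\tag{6.6}$$

### 6.2 Proof of Theorem 1(i)

Take $g$ from Theorem 4. It is independent of $(\xi_k)$. Build $\widetilde W$ and $B$ from the increments $\sqrt h\,\xi_k$ and $\sqrt h\,g_k$, using fresh independent Brownian bridges. This is an admissible coupling, and it does not involve the coefficients.

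Subtract (6.4) from (6.2). Theorem 4 with exponent $2p$, together with (5.1) and Hölder's inequality, gives
$$\big\|\max_k|V^N_{t_k}-\widetilde V_{t_k}|\big\|_p\lesssim\log N/\sqrt N .$$
By (6.5) and (6.6), the same bound holds for the supremum over $[0,T]$. Since $W$ and $\widetilde W$ are Brownian motions that agree on the grid, $\sup_t|W_t-\widetilde W_t|=O(\sqrt{h\log N})$. This proves the bound for the joint law. ∎

### 6.3 Proof of Theorem 1(ii)

The functional $\psi(y)=\max_k|y(t_k)-y(t_{k-1})|$ is $2$-Lipschitz and depends only on grid values. By (6.6), $E\psi(V)\lesssim\sqrt{h\log N}$.

In (5.3), $\max_k|(G_{t_k}-\mathrm{Id})e_{k-1}|=O(h\sqrt{\log N})$ and $\max_k|r_k|=O(h)$. With (6.1), this gives
$$E\psi(V^N)\ge\frac T{\sqrt{2N}}\,E\max_k|\beta(X_{t_{k-1}})\zeta_k|-C\sqrt{h\log N}.$$
It therefore suffices to prove that
$$E\max_k|\beta(X_{t_{k-1}})\zeta_k|\ge c\log N\quad\text{for large }N.\tag{6.7}$$

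Let $u\in\mathbb R^D$ be a unit vector. By (5.4) and the Cauchy–Schwarz inequality,
$$u^\top\Sigma u\ge2\Big|U\int_0^{1/2}\omega(s)\,ds\Big|^2\ge c^2Z_1^2,$$
where $Z_1$ is standard normal and $c>0$ depends only on $d$. Let $Z_2$ be an independent standard normal variable. Using the symmetry of $\eta_1$, we get, uniformly in $u$ and $y\ge1$,
$$P(|u\cdot\zeta_1|>y)\ge\tfrac12P(|u\cdot\Gamma_1|>y)\ge\tfrac12P(c|Z_1Z_2|>y)\ge c'e^{-Cy}.$$
For $y=c_1\log N$, with $c_1$ small and $N$ large, this is at least $N^{-1/2}$.

Since $V\not\equiv0$, (6.3) shows that with positive probability $\beta(X_t)\ne0$ for some $t$. Call step $k$ *active* if $|\beta(X_{t_{k-1}})|\ge\varepsilon$. By continuity, we can choose $\varepsilon>0$ so that, for large $N$, there are at least $\varepsilon N$ active steps with probability at least $\varepsilon$.

The vector $\zeta_k$ is independent of the first $k-1$ steps. Take for $u$ a top right singular vector of $\beta(X_{t_{k-1}})$. At an active step, the conditional probability of $|\beta(X_{t_{k-1}})\zeta_k|\ge\varepsilon c_1\log N$ is then at least $N^{-1/2}$. Conditioning successively at the active steps gives
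$$P\Big(\max_k|\beta(X_{t_{k-1}})\zeta_k|\ge\varepsilon c_1\log N\Big)\ge\varepsilon-(1-N^{-1/2})^{\varepsilon N}\ge\varepsilon/2$$
for large $N$. This proves (6.7). ∎

### 6.4 Proof of Theorem 1(iii)

By the first bounds in (6.5) and (6.6), it suffices to treat $t=t_k$. Apply Theorem 5 to $f_1,\dots,f_k$, with $k$ in place of $N$ and with exponent $2p$. Its hypotheses hold uniformly in $k\le N$ by (5.1). Build $(\widetilde W,B)$ as in Section 6.2, and subtract (6.4) from (6.2). This gives the upper bound.

For optimality, take $n=3$, $d=2$, $b=0$, $\sigma^1=(1,0,-x_2/2)$ and $\sigma^2=(0,1,x_1/2)$. Then $\beta=(0,0,-1)^\top$, and exactly
$$V_T^N=\frac T{\sqrt{2N}}\,\beta\sum_k\zeta_k,\qquad\widetilde V_T=\sqrt{T/2}\;\beta B_T .$$
The variables $\nu_k=E[\zeta_k^2\mid\xi_k]$ are i.i.d., with mean one and finite variance. They are not constant, since $\nu_k\ge(\xi_k^1\xi_k^2)^2/2$. In an admissible coupling, $B$ is independent of $(\xi_k)$. The triangle inequality for conditional $L^2$ norms and the central limit theorem give, for large $N$,
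$$\|V^N_T-\widetilde V_T\|_2\ge\frac T{\sqrt2}\,\Big\|\Big(\frac1N\sum_k\nu_k\Big)^{1/2}-1\Big\|_2\ge\frac c{\sqrt N}.\qquad∎$$

**Remark 8.** Theorem 1(i) gives $(W,V^N)\Rightarrow(W,V)$, which is stable convergence with respect to $\sigma(W)$. By (6.2) and (6.5), resampling a fixed finite number of the $\eta_k$ changes $V^N$ by a quantity that tends to zero uniformly, in probability. So the convergence is also stable with respect to $\sigma(W,\eta)$. This recovers the theorem of [1].

### 6.5 Proof of Theorem 2

Let $\alpha_k$ be Davie's variables, and let $Y^0$ be the scheme (1.2) with $\alpha=0$. Applying Lemma 6 to both schemes gives
$$\max_k\Big|X_{t_k}-Y_k^0-\bar\Phi_k\sum_{i\le k}f_iA_i\Big|=O(h),\qquad\max_k\Big|Y_k-Y_k^0-\bar\Phi_k\sum_{i\le k}f_i\alpha_i\Big|=O(h).$$
The first estimate depends only on the law of $W$. The second depends only on the law of $(\xi,\alpha)$. Since $Y^0$, $\bar\Phi$ and $f$ are functions of $\xi$, every coupling that shares the increments $\xi$ satisfies
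$$\max_k\Big|X_{t_k}-Y_k-\bar\Phi_k\sum_{i\le k}f_i(A_i-\alpha_i)\Big|=O(h).\tag{6.8}$$

Both $2A_k/h$ and $2\alpha_k/h$ fit the setting of Section 3 and satisfy (A), with $v=0$. For the first this is Lemma 7. For the second, take $\omega_k=\xi_k$: given $\xi_k$, the vector is centred Gaussian, and its covariance has mean $\mathrm{Id}$ and norm at most $C(1+|\xi_k|^2)$.

Theorem 4 couples each sequence to a standard normal sequence $g$ independent of $\xi$. The pair $(\xi,g)$ has the same law in the two couplings, so we can glue them along it. Then
$$\Big\|\max_k\Big|\sum_{i\le k}f_i(A_i-\alpha_i)\Big|\Big\|_{2p}\lesssim h\log N,$$
and (6.8) gives the first bound. For fixed $k$, the same argument with Theorem 5 gives the second. ∎

## References

1. A. Al Gerbi, B. Jourdain, E. Clément, *Asymptotics for the normalized error of the Ninomiya–Victoir scheme*, Stochastic Process. Appl. 128 (2018). Numbering as in arXiv:1601.05268.
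2. A. Al Gerbi, B. Jourdain, E. Clément, *Ninomiya–Victoir scheme: strong convergence, antithetic version and application to multilevel estimators*, Monte Carlo Methods Appl. 22 (2016).
3. A. Al Gerbi, B. Jourdain, E. Clément, *Asymptotic error distribution for the Ninomiya–Victoir scheme in the commutative case*, arXiv:1605.08270.
4. M. Ben Alaya, A. Kebaier, T. B. T. Ngo, *Central limit theorem for the σ-antithetic multilevel Monte Carlo method*, arXiv:2002.08834.
5. T. Bonis, *Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem*, Probab. Theory Related Fields 178 (2020).
6. A. M. Davie, *KMT theory applied to approximations of SDE*, in Stochastic Analysis and Applications 2014, Springer.
7. G. Flint, T. Lyons, *Pathwise approximation of SDEs by coupling piecewise abelian rough paths*, arXiv:1505.01298.
8. I. Grama, M. Nussbaum, *A functional Hungarian construction for sums of independent random variables*, Ann. Inst. H. Poincaré Probab. Statist. 38 (2002).
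9. J. Komlós, P. Major, G. Tusnády, *An approximation of partial sums of independent RV's, and the sample DF, I*, Z. Wahrsch. Verw. Gebiete 32 (1975).
10. S. Ninomiya, N. Victoir, *Weak approximation of stochastic differential equations and application to derivative pricing*, Appl. Math. Finance 15 (2008).
11. F. Otto, C. Villani, *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality*, J. Funct. Anal. 173 (2000).
12. M. Podolskij, B. Veliyev, N. Yoshida, *Edgeworth expansion for Euler approximation of continuous diffusion processes*, arXiv:1811.07832.
13. M. Wiktorsson, *Joint characteristic function and simultaneous simulation of iterated Itô integrals for multiple independent Brownian motions*, Ann. Appl. Probab. 11 (2001).
14. A. Yu. Zaitsev, *Multidimensional version of the results of Komlós, Major and Tusnády for vectors with finite exponential moments*, ESAIM Probab. Statist. 2 (1998).
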